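\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\alabel{\upshape({\itshape \alph*\,})}
\let\eps=\varepsilon
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Exc}{\mathrm{Exc}}

\begin{document}
\title{The exceptional sets of generalized Tur\'an problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exceptional set of a graph $H$ consists of the integers $r\ge 2$ such that, for
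infinitely many $n$, some $K_{r+1}$-free graph on $n$ vertices contains more copies of~$H$
than the Tur\'an graph $T_r(n)$. Morrison, Nir, Norin, Rz\k{a}\.zewski, and Wesolek proved
that this set is finite and asked whether Tur\'an's construction, once optimal, remains
optimal as $r$ increases. This was recently answered in the negative.

We determine all exceptional sets: every finite set of integers $r\ge 2$ occurs, and it
occurs for a tree. More generally, by attaching a tree to one vertex of an arbitrary
graph~$F$ one can prescribe at will the finitely many $r\ge\chi(F)$ for which the Tur\'an
graph fails, and make it the unique extremal graph for all other $r\ge\chi(F)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Exceptional sets}
For graphs $H$ and $G$ let $N(H,G)$ be the number of (not necessarily induced) subgraphs
of $G$ isomorphic to $H$. The generalized Tur\'an number $\ex(n,H,K_{r+1})$ is the maximum
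of $N(H,G)$ over all $K_{r+1}$-free graphs $G$ on $n$ vertices (see~\cite{AS}). The obvious
candidate for an extremal graph is the Tur\'an graph $T_r(n)$, the complete $r$-partite
graph whose class sizes differ by at most one. Following Gerbner and Palmer~\cite{GP} we
call $H$ \emph{$K_{r+1}$-Tur\'an-good} if
\[
	\ex(n,H,K_{r+1})=N(H,T_r(n)) \quad\text{ for all sufficiently large } n\,.
\]
We are interested in the way this property depends on $r$.

\begin{definition}[Exceptional set]
The \emph{exceptional set} of a graph $H$ is
\[
	\Exc(H)=\{r\ge 2\colon H \text{ is not $K_{r+1}$-Tur\'an-good}\}\,.
\]
\end{definition}

The theorems of Tur\'an~\cite{Tu} and Zykov~\cite{Zy} say that cliques have an empty
exceptional set. The study of general $H$ goes back to Gy\H{o}ri, Pach, and
Simonovits~\cite{GPS}. Gerbner and Palmer~\cite{GP} conjectured that $\Exc(H)$ is always
finite, and Morrison, Nir, Norin, Rz\k{a}\.zewski, and Wesolek~\cite{MNNRW} confirmed
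this by showing that its elements are smaller than $300v(H)^9$. Among the later
improvements are the bounds $168e(H)$ and $O(v(H))$, both due to Kang, Wang, and
Zhao~\cite{WKZ,ZKW}.

Much less is known about the shape of $\Exc(H)$. It was asked in~\cite{MNNRW} whether
every $K_r$-Tur\'an-good graph is $K_{r+1}$-Tur\'an-good as well. Wang, Kang, and
Zhao~\cite{WKZ} and Yang~\cite{Ya} found a counterexample for every given $r\ge 3$. These
results control two consecutive values of~$r$, and they leave open which sets $\Exc(H)$
can be. We show that finiteness is the only restriction.

\begin{theorem}\label{thm:tree}
For every set $S\subseteq\{2,3,\dots\}$ the following statements are equivalent.
\begin{enumerate}[label=\alabel]
	\item\label{it:fin} The set $S$ is finite.
	\item\label{it:graph} There is a graph $H$ with $\Exc(H)=S$.
	\item\label{it:tree} There is a tree $T$ with $\Exc(T)=S$.
\end{enumerate}
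\end{theorem}

For instance, some tree fails to be $K_{r+1}$-Tur\'an-good precisely when $r$ is a prime
below one million. The implication from~\ref{it:graph} to~\ref{it:fin} is the main
result of~\cite{MNNRW}, and~\ref{it:tree} trivially implies~\ref{it:graph}. What we prove
is that~\ref{it:fin} implies~\ref{it:tree}. This is the case $F=K_2$ of
Theorem~\ref{thm:main} below.

\subsection{Two criteria}\label{subsec:criteria}
Let $t(H,G)$ be the probability that a uniformly random map $V(H)\to V(G)$ is a
homomorphism. For a probability vector $x=(x_1,\dots,x_r)$ let $t(H,x)$ be the probability
of obtaining a proper coloring when the vertices of $H$ are colored independently
according to $x$. So $t(H,x)=t(H,G)$ if $G$ is a complete $r$-partite graph whose classes
have sizes $x_1n,\dots,x_rn$. We write $u=u_r$ for the uniform vector $(1/r,\dots,1/r)$.

Suppose that $r\ge\max\{2,\chi(H)\}$, and let $f$ be a uniformly random proper
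$r$-coloring of~$H$. For distinct vertices $a$ and $b$ we set
\[
	\kappa_r(a,b)=\frac{r\,\PP(f(a)=f(b))-1}{r-1}\in[-1,1]\,,
\]
and we let $h_r(H)$ be the sum of $\kappa_r(a,b)$ over all unordered pairs $\{a,b\}$. Our
first criterion produces elements of the exceptional set.

\begin{proposition}\label{prop:bad}
If $r\ge\max\{2,\chi(H)\}$ and $h_r(H)>0$, then there is some $\delta>0$ such that
$\ex(n,H,K_{r+1})\ge(1+\delta)N(H,T_r(n))$ holds for all sufficiently large $n$.
\end{proposition}

The second one excludes them. For a $K_{r+1}$-free graph $G$ on $n$ vertices put
\[
	\eps_r(G)=1-\frac1r-\frac{2e(G)}{n^2}\,,
\]
which is nonnegative by Tur\'an's theorem.

\begin{proposition}\label{prop:good}
Let $H$ be a graph with at least one edge and let $r\ge\chi(H)$. If there is some $\eta>0$
such that every $K_{r+1}$-free graph $G$ satisfies
\begin{equation}\label{eq:stab}
	t(H,G)\le t(H,u)\exp\bigl(-\eta\,\eps_r(G)\bigr)\,,
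\end{equation}
then for all sufficiently large $n$ the only $K_{r+1}$-free graph on $n$ vertices with
$\ex(n,H,K_{r+1})$ copies of $H$ is $T_r(n)$.
\end{proposition}

Both criteria are proved by standard means, namely a second derivative test and the
stability method. The difficulty is to find one graph that meets the first for finitely
many prescribed values of $r$ and the second for the infinitely many others.

\subsection{Rooted trees}\label{subsec:trees}
A \emph{rooted graph} is a graph $J$ with a distinguished vertex~$c$. For
$r\ge\max\{2,\chi(J)\}$ we define
\[
	\gamma_r(J)=r\sum_{a\in V(J)\smallsetminus\{c\}}\kappa_r(c,a)\,.
\]
As we shall see in Lemma~\ref{lem:uniform}, this number measures how strongly the count of
copies of $J$ rooted in a given class of $T_r(n)$ reacts to a change in the size of that
class. The next result provides a tree that reacts strongly only for prescribed values
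of $r$.

\begin{proposition}\label{prop:branch}
For every finite set $S\subseteq\{2,3,\dots\}$ there is a rooted tree $B$ with at least
one edge such that for all $r\ge2$ we have
\[
	|\gamma_r(B)|\ge 12r \quad\text{ if } r\in S
	\qquad\text{ and }\qquad
	|\gamma_r(B)|\le 4 \quad\text{ if } r\notin S\,.
\]
\end{proposition}

\subsection{Prescribed exceptional sets}\label{subsec:main}
Below the chromatic number there is no freedom. If $2\le r<\chi(H)$, then $T_r(n)$ contains
no copy of $H$, and so $r\in\Exc(H)$ holds if and only if $H$ is $K_{r+1}$-free. Our main
result says that from $\chi(H)$ onwards every finite pattern can be imposed, whatever the
cycle structure of $H$ may be.

\begin{theorem}\label{thm:main}
Let $F$ be a graph with at least one edge and let $S$ be a finite set of integers that
are at least $\chi(F)$. Then there is a graph $H$, obtained by identifying a vertex of~$F$
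with a vertex of a tree, such that the following holds for every $r\ge\chi(F)$.
\begin{enumerate}[label=\alabel]
	\item\label{it:bad} If $r\in S$, then
		$\ex(n,H,K_{r+1})\ge(1+\delta)N(H,T_r(n))$ for some $\delta>0$ and all
		sufficiently large $n$.
	\item\label{it:good} If $r\notin S$, then $T_r(n)$ is the unique extremal graph for
		$\ex(n,H,K_{r+1})$ for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

The attached tree consists of $m$ copies of $B$ and a path of length $68m^2$, all sharing
their root. The copies of $B$ reinforce each other and reward an unbalanced host at a rate
of order $m^2\gamma_r(B)^2$, while the path penalizes the loss of edges at a rate of order
$m^2$. Proposition~\ref{prop:branch} decides which effect wins.

That paths and large matchings favor the Tur\'an graph is known from~\cite{GPS,Ge1,Ge2},
and we follow~\cite{Ge2} in counting paths by means of the spectral radius. The use of
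F\"uredi's stability theorem for passing to multipartite hosts comes from~\cite{MNNRW}.

\subsection*{Organization}
Sections~\ref{sec:criteria},~\ref{sec:trees}, and~\ref{sec:main} contain the proofs of the
results in Subsections~\ref{subsec:criteria},~\ref{subsec:trees}, and~\ref{subsec:main},
respectively. We end with some remarks and questions in Section~\ref{sec:remarks}.

\section{Proofs of the two criteria}\label{sec:criteria}

Whenever a probability vector $x\in\RR^r$ is given, we write $\xi=x-u$ and denote the
Euclidean norm of this vector by $\|\xi\|$. The entries of $\xi$ add up to zero, whence
\begin{equation}\label{eq:xi}
	\sum_{i=1}^r x_i\xi_i=\|\xi\|^2
	\qquad\text{ and }\qquad
	1-\sum_{i=1}^r x_i^2=1-\frac1r-\|\xi\|^2\,.
\end{equation}
In particular, a complete $r$-partite graph $K$ with class sizes $x_1n,\dots,x_rn$ has
$\eps_r(K)=\|\xi\|^2$.

Let $f$ be a uniformly random proper $r$-coloring of a graph and let $a\ne b$ be two
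vertices. Given $f(a)=i$, the vertex $b$ receives the color $i$ with probability
$\PP(f(a)=f(b))$, and all other colors are equally likely. Consequently,
\begin{equation}\label{eq:kappa}
	\EE\bigl(\xi_{f(b)}\mid f(a)=i\bigr)=\kappa_r(a,b)\,\xi_i\,.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:bad}]
Since $x_i=(1+r\xi_i)/r$, we have
\[
	t(H,x)=t(H,u)\cdot\EE\prod_{a\in V(H)}\bigl(1+r\xi_{f(a)}\bigr)\,.
\]
Each $f(a)$ is uniformly distributed. So $\EE\,\xi_{f(a)}=0$, and~\eqref{eq:kappa} yields
$\EE\,\xi_{f(a)}\xi_{f(b)}=\kappa_r(a,b)\|\xi\|^2/r$ for $a\ne b$. Expanding the product we
obtain
\[
	t(H,x)=t(H,u)\bigl(1+r\,h_r(H)\|\xi\|^2+O(\|\xi\|^3)\bigr)\,.
\]
Hence some $x$ satisfies $t(H,x)>t(H,u)>0$. Only $O(n^{v(H)-1})$ maps from $V(H)$ to an
$n$-element set fail to be injective. Thus a complete $r$-partite graph with class sizes
$x_in+O(1)$ has $t(H,x)/t(H,u)+o(1)$ times as many copies of $H$ as $T_r(n)$.
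\end{proof}

For the second criterion we need the following stability result. The implied constant was
studied further in~\cite{BCLLP}.

\begin{theorem}[Roberts--Scott~\cite{RS}]\label{thm:RS}
Let $r\ge2$ be fixed and $k=k(n)=o(n^2)$. Every $K_{r+1}$-free graph with $n$ vertices and
at least $e(T_r(n))-k$ edges can be made $r$-partite by deleting $O(k^{3/2}/n)$ edges. \qed
\end{theorem}

Complete multipartite hosts are dealt with first.

\begin{lemma}\label{lem:balance}
Under the assumptions of Proposition~\ref{prop:good} there is some $\alpha>0$ such that for
all sufficiently large $n$ every complete $r$-partite graph $K$ on $n$ vertices whose class
sizes differ from $n/r$ by at most $\alpha n$ satisfies
\[
	N(H,K)\le N(H,T_r(n))-\alpha\bigl(e(T_r(n))-e(K)\bigr)n^{v(H)-2}\,.
\]
\end{lemma}

\begin{proof}
Put $v=v(H)$. The number of injective homomorphisms from $H$ to the complete $r$-partite
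graph with class sizes $n_1,\dots,n_r$ is a symmetric polynomial $P(n_1,\dots,n_r)$ of
degree~$v$. Its homogeneous part $P_0$ of degree $v$ satisfies $P_0(x)=t(H,x)$ for every
probability vector~$x$. By symmetry there is a polynomial $R$ of degree at most $v-2$ such
that
\begin{equation}\label{eq:move}
	P(n_1-1,n_2+1,n_3,\dots,n_r)-P(n_1,\dots,n_r)=(n_1-n_2-1)R(n_1,\dots,n_r)\,.
\end{equation}
Comparing the terms of degree $v-1$ we see that the homogeneous part $R_0$ of $R$ of degree
$v-2$ satisfies $(x_1-x_2)R_0=(\partial_2-\partial_1)P_0$. Therefore the function
\[
	g(s)=P_0(1/r+s,1/r-s,1/r,\dots,1/r)
\]
has the derivatives $g'(0)=0$ and $g''(0)=-2R_0(u)$. Applying~\eqref{eq:stab} to complete
$r$-partite graphs we get $g(s)\le g(0)\exp(-2\eta s^2)$ for all rational $s$ with
$|s|\le1/r$. As $g(0)>0$, this implies $g''(0)<0$, i.e., $R_0(u)>0$.

So if $\alpha$ is small and $n$ is large, then $R(n_1,\dots,n_r)\ge R_0(u)n^{v-2}/2$ holds
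whenever all~$n_i$ are within $\alpha n$ of $n/r$. Now transform $K$ into $T_r(n)$ by
repeatedly moving a vertex from a largest class to a smallest one. The class sizes stay in
the permitted range. A move from a class of size $n_1$ to a class of size $n_2$ increases
the number of edges by $n_1-n_2-1$. Adding up~\eqref{eq:move} over all moves, dividing by
the number of automorphisms of $H$, and decreasing~$\alpha$ if necessary, we obtain the
claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Put $v=v(H)$ and consider any sequence of extremal graphs $G=G_n$. Owing to
$N(H,G)\ge N(H,T_r(n))$ we have $t(H,G)\ge t(H,u)-o(1)$. So~\eqref{eq:stab} shows that the
nonnegative integer $k=e(T_r(n))-e(G)$ is $o(n^2)$.

By Theorem~\ref{thm:RS} there is a partition of $V(G)$ into $r$ classes such that the number
$a$ of edges inside the classes is at most $o(1)\cdot k$. Let $K$ be the complete
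$r$-partite graph with these classes, let $b$ be the number of edges of $K$ missing
from~$G$, and set $k_0=e(T_r(n))-e(K)\ge0$. From $e(G)=e(K)+a-b$ we infer
\begin{equation}\label{eq:count}
	b+k_0=k+a\,.
\end{equation}
In particular, $k_0=o(n^2)$, and thus all classes have size $n/r+o(n)$.

Since $H$ is $r$-colorable and has an edge, every edge of $K$ lies in $\Omega(n^{v-2})$
copies of $H$ in $K$. Each copy has only $e(H)$ edges, so the $b$ missing edges destroy
$\Omega(bn^{v-2})$ copies. On the other hand, $O(an^{v-2})$ copies of $H$ in $G$ use an edge
outside $K$. Together with Lemma~\ref{lem:balance} and~\eqref{eq:count} this gives a
constant $\beta>0$ such that
\[
	0\le N(H,G)-N(H,T_r(n))\le\bigl(O(a)-\beta(b+k_0)\bigr)n^{v-2}
	\le\bigl(o(1)-\beta\bigr)kn^{v-2}\,.
\]
For large $n$ this forces $k=0$, and Tur\'an's theorem yields $G\cong T_r(n)$.
\end{proof}

\section{Proofs for rooted trees}\label{sec:trees}

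For $r\ge2$ we set $y_r=-1/(r-1)$. This is the value of $\kappa_r(a,b)$ for adjacent
vertices $a$ and~$b$. If $a$ and $b$ lie in different components after the deletion of a
vertex $c$, then their colors are independent given the color of $c$. In this case two
applications of~\eqref{eq:kappa} show
\begin{equation}\label{eq:mult}
	\kappa_r(a,b)=\kappa_r(a,c)\kappa_r(c,b)\,.
\end{equation}
For trees this has the following consequence.

\begin{fact}\label{fact:dist}
If two vertices $a$, $b$ of a tree have distance $k\ge1$, then $\kappa_r(a,b)=y_r^k$. \qed
\end{fact}

So for a tree $T$ the number $h_r(T)$ is the value at $y_r$ of the distance generating
polynomial introduced by Hosoya~\cite{Ho}. We shall use repeatedly that
\begin{equation}\label{eq:alt}
	y\le y+y^2+\dots+y^k\le0 \quad\text{ for all } y\in[-1,0] \text{ and } k\ge1\,.
\end{equation}
The point of the next proof is that the numbers $y_r$ are negative, so that any finite set
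of them is the zero set of a polynomial with positive coefficients.

\begin{proof}[Proof of Proposition~\ref{prop:branch}]
Choose an integer $q\ge2$ with $S\subseteq\{2,\dots,q\}$. For a large integer $\ell\ge2$ put
\[
	Q(y)=\prod_{j\in\{2,\dots,q\}\smallsetminus S}\bigl(1+(j-1)y\bigr)
	\quad\text{ and }\quad
	W(y)=y+\dots+y^{\ell-1}+q^{\ell-1}y^\ell Q(y)\,.
\]
We can write $W(y)=w_1y+\dots+w_dy^d$ with positive integers $w_1,\dots,w_d$. Let $B$ be any
rooted tree of height $d$ that has exactly $w_k$ vertices at distance $k$ from the root for
$1\le k\le d$. By Fact~\ref{fact:dist} we have $\gamma_r(B)=rW(y_r)$. Due
to~\eqref{eq:alt} and $r|y_r|\le2$ it follows that
\begin{equation}\label{eq:gammaB}
	\bigl|\gamma_r(B)-rq^{\ell-1}y_r^\ell Q(y_r)\bigr|\le2\,.
\end{equation}

If $r\le q$ and $r\notin S$, then $Q(y_r)=0$ and thus $|\gamma_r(B)|\le2$. If $r>q$, then
$|y_r|\le1/q$ and every factor of $Q(y_r)$ lies in $[0,1]$. Hence
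$|rq^{\ell-1}y_r^\ell Q(y_r)|\le r|y_r|\le2$ and $|\gamma_r(B)|\le4$.

Finally, for $r\in S$ we have $Q(y_r)\ne0$ and $|y_r|\ge1/(q-1)$. So
$q^{\ell-1}|y_r^\ell Q(y_r)|$ tends to infinity with $\ell$. As $S$ is finite,
\eqref{eq:gammaB} shows that a sufficiently large $\ell$ guarantees $|\gamma_r(B)|\ge12r$
for all $r\in S$.
\end{proof}

For a rooted graph $J$ let $t_i(J,x)$ be the probability of obtaining a proper coloring when
the root gets the color $i$ and the other vertices are colored independently according
to~$x$. Clearly $t_i(J,u)=t(J,u)$. It will be essential that the constant in the following
estimate does not depend on $r$.

\begin{lemma}\label{lem:uniform}
For every rooted graph $J$ there is a constant $C\ge1$ such that for all
$r\ge\max\{2,\chi(J)\}$, all probability vectors $x\in\RR^r$, and all $i\in\{1,\dots,r\}$
we have
\[
	t(J,u)\ge 1/C\,,\qquad |\gamma_r(J)|\le C\,,
\]
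and
\[
	t_i(J,x)\le t(J,u)\exp\bigl(\gamma_r(J)\xi_i+C\|\xi\|^2\bigr)\,.
\]
\end{lemma}

\begin{proof}
All implied constants in this proof depend only on $J$. The first assertion holds because
$t(J,u)$ is positive for every $r\ge\chi(J)$ and at least $1-e(J)/r$.

Set $v=v(J)$ and $s_k(x)=\sum_{j=1}^r x_j^k$. Given $E\subseteq E(J)$, consider the components
of the graph $(V(J),E)$. If the component of the root has $k_0$ vertices and the other ones
have $k_1,\dots,k_z$ vertices, then all edges in $E$ are monochromatic with probability
$x_i^{k_0-1}s_{k_1}(x)\cdots s_{k_z}(x)$. By inclusion-exclusion there is thus a polynomial
$\Phi$ depending only on $J$ such that
\[
	t_i(J,x)=\Phi\bigl(x_i,s_2(x),\dots,s_v(x)\bigr)\,.
\]
All arguments of $\Phi$ lie in $[0,1]$. Taylor's formula and $\sum_j\xi_j=0$ give
$|s_k(x)-s_k(u)|\le\binom k2\|\xi\|^2$. The partial derivatives of $\Phi$ of first and
second order are bounded on the unit cube, and therefore
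\begin{equation}\label{eq:taylor}
	t_i(J,x)=t(J,u)+D_r\xi_i+O(\|\xi\|^2)\,,
\end{equation}
where $D_r=\partial_1\Phi(1/r,s_2(u),\dots,s_v(u))=O(1)$.

To identify $D_r$ we fix $r$, denote the root by $c$, and use the formula
\[
	t_i(J,x)=t(J,u)\cdot\EE\Bigl(\prod_{a\ne c}\bigl(1+r\xi_{f(a)}\bigr)\Bigm| f(c)=i\Bigr)\,.
\]
By~\eqref{eq:kappa} the part of the right side that is linear in $\xi$ equals
$t(J,u)\gamma_r(J)\xi_i$. Hence $D_r=t(J,u)\gamma_r(J)$, which proves $\gamma_r(J)=O(1)$.
It remains to divide~\eqref{eq:taylor} by $t(J,u)$ and to apply $1+s\le e^s$.
\end{proof}

\section{Proof for prescribed exceptional sets}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. We rely on two well-known refinements of
Tur\'an's theorem, both valid for all $n$ and all $r\ge2$.

\begin{theorem}[F\"uredi~\cite{Fu}]\label{thm:Fu}
Every $K_{r+1}$-free graph $G$ on $n$ vertices can be made $r$-partite by deleting at most
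$e(T_r(n))-e(G)$ edges. \qed
\end{theorem}

\begin{theorem}[Nikiforov~\cite{Ni}]\label{thm:Ni}
The spectral radius $\lambda$ of the adjacency matrix of a $K_{r+1}$-free graph $G$
satisfies $\lambda^2\le2(1-1/r)e(G)$. \qed
\end{theorem}

We also need a standard bound on the maximum degree.

\begin{lemma}\label{lem:degree}
If a $K_{r+1}$-free graph $G$ on $n$ vertices has maximum degree $dn$, then
$d\le1-1/r+\sqrt{\eps_r(G)}$.
\end{lemma}

\begin{proof}
Put $p=1-1/r$. The neighborhood of a vertex of maximum degree induces a $K_r$-free graph,
and each of the other $(1-d)n$ vertices is incident with at most $dn$ edges. So Tur\'an's
theorem yields
\[
	p-\eps_r(G)\le\Bigl(1-\frac1{r-1}\Bigr)d^2+2d(1-d)=p-\frac{(d-p)^2}{p}\,. \qedhere
\]
\end{proof}

\subsection{The construction}
Let $F$ and $S$ be as in Theorem~\ref{thm:main}. Choose any vertex of $F$ as its root, let
$B$ be the rooted tree provided by Proposition~\ref{prop:branch}, and let $C$ be a constant
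for which Lemma~\ref{lem:uniform} holds for both $F$ and $B$. Take an integer $m$ that is
sufficiently large in terms of $F$, $B$, and $S$. Let $P$ be a path with
\[
	M=68m^2
\]
edges, rooted at one of its ends. We obtain $H$ from the disjoint union of $F$, of $m$
copies of~$B$, and of $P$ by identifying all roots to a single vertex $c$. These $m+2$
graphs are called the \emph{pieces} of $H$. Notice that $H$ has the required form and that
$\chi(H)=\chi(F)$.

In the remainder of this section, implied constants and the constants $C_1$, $C_2$, $C_3$
depend only on $F$ and $B$. In particular, they are independent of $m$ and $r$.

\subsection{Exceptional values}
\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:bad}]
Let $r\in S$. All proper $r$-colorings of a piece have the same number of extensions to
$H$. So for two vertices in the same piece it does not matter whether we compute $\kappa_r$
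in the piece or in~$H$. Moreover, by~\eqref{eq:mult} the pairs consisting of a non-root
vertex of a piece $J$ and a non-root vertex of another piece $J'$ contribute
$\gamma_r(J)\gamma_r(J')/r^2$ to $h_r(H)$. We now collect all contributions.
\begin{itemize}
	\item Each of the $\binom m2$ pairs of copies of $B$ contributes
		$\gamma_r(B)^2/r^2\ge144$.
	\item The other $2m+1$ pairs of pieces contribute $O(m)$ altogether, because
		$|\gamma_r(F)|\le rv(F)$, $|\gamma_r(B)|\le rv(B)$, and, by~\eqref{eq:alt},
		$|\gamma_r(P)|\le r$.
	\item The pairs of vertices inside $F$ or inside a copy of $B$ contribute $O(m)$.
	\item The pairs of vertices inside $P$ contribute
		$\sum_{k=1}^M(y_r+\dots+y_r^k)\ge-M$.
\end{itemize}
Therefore
\[
	h_r(H)\ge144\binom m2-68m^2-O(m)=4m^2-O(m)>0\,,
\]
and Proposition~\ref{prop:bad} applies.
\end{proof}

\subsection{All other values}
\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:good}]
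Let $r\ge\chi(F)$ be an integer that is not in $S$, and let $G$ be a $K_{r+1}$-free graph on
$n$ vertices. Set $p=1-1/r$ and $\eps=\eps_r(G)$. In view of Proposition~\ref{prop:good}
it is enough to show
\begin{equation}\label{eq:goal}
	t(H,G)\le t(H,u)\exp(-m^2\eps)\,.
\end{equation}

We begin by separating the path from the other pieces. For a rooted graph $J$ and a vertex
$w$ of $G$ let $t_w(J,G)$ be the probability that a random map $V(J)\to V(G)$ sending the
root to $w$ is a homomorphism. Then
\[
	t(H,G)=\frac1n\sum_{w\in V(G)}t_w(F,G)\,t_w(B,G)^m\,t_w(P,G)\,.
\]
If $A$ denotes the adjacency matrix of $G$, then the numbers $t_w(P,G)$ are the entries of
the vector $(A/n)^M\mathbf 1$. Thus Theorem~\ref{thm:Ni} leads to
\[
	\frac1n\sum_{w\in V(G)}t_w(P,G)^2\le\bigl(p(p-\eps)\bigr)^M\le p^{2M}\exp(-M\eps)\,.
\]
Let $H'$ arise from two copies of $F$ and $2m$ copies of $B$ by identifying their roots. The
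Cauchy-Schwarz inequality yields
\[
	t(H,G)^2\le t(H',G)\,p^{2M}\exp(-68m^2\eps)\,.
\]
Writing $L=2m\,e(B)$ we have
\[
	t(H',u)=t(F,u)^2p^L \qquad\text{ and }\qquad t(H,u)^2=t(H',u)\,p^{2M}\,.
\]
So~\eqref{eq:goal} will follow from
\begin{equation}\label{eq:goal2}
	t(H',G)\le t(H',u)\exp(66m^2\eps)\,.
\end{equation}

By Theorem~\ref{thm:Fu} and $e(T_r(n))\le pn^2/2$ there is a partition of $V(G)$ into $r$
possibly empty classes such that at most $\eps n^2/2$ edges lie inside the classes. We call
these edges \emph{internal}. Let $x_1n,\dots,x_rn$ be the class sizes. At least
$(p-2\eps)n^2/2$ edges join distinct classes, and so~\eqref{eq:xi} implies
\begin{equation}\label{eq:xieps}
	\|\xi\|^2\le2\eps\,.
\end{equation}
A homomorphism from $H'$ to $G$ that uses no internal edge induces a proper coloring
of~$H'$ with the classes as colors. Hence
\begin{equation}\label{eq:split}
	t(H',G)\le t(H',x)+Z\,,
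\end{equation}
where $Z$ is the probability that a random map $V(H')\to V(G)$ is a homomorphism using an
internal edge. We estimate the two summands separately.

\begin{claim}\label{clm:one}
We have $t(H',x)\le t(H',u)\exp(65m^2\eps)$.
\end{claim}

\begin{proof}
Set $\theta=2\gamma_r(F)+2m\gamma_r(B)$. Because of $r\notin S$ we know
$|\theta|\le8m+2C$. By Lemma~\ref{lem:uniform},
\begin{align*}
	t(H',x)&=\sum_{i=1}^r x_i\,t_i(F,x)^2\,t_i(B,x)^{2m}\\
	&\le t(H',u)\exp\bigl((2m+2)C\|\xi\|^2\bigr)\sum_{i=1}^r x_i\exp(\theta\xi_i)\,.
\end{align*}
The random variable that equals $\xi_i$ with probability $x_i$ takes its values in
$[-\|\xi\|,\|\xi\|]$, and by~\eqref{eq:xi} its expectation is $\|\xi\|^2$. So Hoeffding's
lemma~\cite{Hoe} bounds the last sum by $\exp\bigl((\theta+\theta^2/2)\|\xi\|^2\bigr)$.
Together with~\eqref{eq:xieps} this gives
\[
	\frac{t(H',x)}{t(H',u)}\le\exp\bigl((32m^2+C_1m)\|\xi\|^2\bigr)
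	\le\exp\bigl((64m^2+2C_1m)\eps\bigr)\,,
\]
and the claim follows for $m\ge2C_1$.
\end{proof}

\begin{claim}\label{clm:two}
We have $Z\le t(H',u)\cdot m^2\eps\exp(m^2\eps)$.
\end{claim}

\begin{proof}
Let $dn$ be the maximum degree of $G$. The copies of $B$ in $H'$ form a tree $T$ with $L$
edges. Fix an edge $e$ of $H'$. A random map sends $e$ to an internal edge with probability
at most $\eps$.

If $e$ belongs to $T$, then we expose the images of the remaining $L-1$ vertices of $T$ in
order of their distance from $e$. Each of them is adjacent to the image of its previously
exposed neighbor with conditional probability at most $d$. If $e$ belongs to a copy of $F$,
then we first expose the images of both copies of $F$ and afterwards treat the $L$ non-root
vertices of $T$ in the same way. In both cases the probability of getting a homomorphism
that maps $e$ to an internal edge is at most $\eps d^{L-1}$.

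Lemma~\ref{lem:degree} and $p\ge1/2$ yield $d\le p\exp(2\sqrt\eps)$. Summing over the
$L+2e(F)$ choices of $e$ and using $t(H',u)\ge p^L/C^2$ we arrive at
\[
	\frac{Z}{t(H',u)}\le2C^2\bigl(L+2e(F)\bigr)\eps\exp\bigl(2L\sqrt\eps\bigr)
	\le C_2m\eps\exp\bigl(4e(B)m\sqrt\eps\bigr)\,.
\]
Since $4e(B)m\sqrt\eps\le m^2\eps+4e(B)^2$, the right side is at most
$C_3m\eps\exp(m^2\eps)$. This proves the claim for $m\ge C_3$.
\end{proof}

Combining~\eqref{eq:split} with Claims~\ref{clm:one} and~\ref{clm:two} we obtain
\[
	\frac{t(H',G)}{t(H',u)}\le(1+m^2\eps)\exp(65m^2\eps)\le\exp(66m^2\eps)\,,
\]
which is~\eqref{eq:goal2}. None of the lower bounds we imposed on $m$ involves $r$ or $G$,
and so the same graph $H$ works for all $r\notin S$ with $r\ge\chi(F)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The size of exceptional sets}
Our trees are very large in comparison with the sets they realize. In particular, we make no
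progress on the conjecture of Lidick\'y and Murphy~\cite{LM} that every graph $H$ is
$K_{r+1}$-Tur\'an-good for all $r\ge v(H)+1$. Theorem~\ref{thm:tree} shows that the
quantity in the following problem is unbounded, but it gives only a weak lower bound.

\begin{problem}
Determine the order of magnitude of the largest number of integers $r\ge2$ with
$r\notin\Exc(H)$ and $r+1\in\Exc(H)$ that a graph $H$ on $v$ vertices can have. What is the
answer for trees?
\end{problem}

\subsection{Specific classes of graphs}
The construction depends on a vertex whose degree is much larger than the average. It would
be interesting to know whether this is necessary.

\begin{problem}
Which sets are exceptional sets of regular bipartite graphs?
\end{problem}

\end{document}
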